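# Loss of roughness at laterally driven interfaces: Gaussian theory of the three-dimensional lattice gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the steady-state fluctuations of an interface between two phases of a conserved order parameter, driven parallel to the interface by a force $F(z)$. We use linearised fluctuating hydrodynamics, retain all bulk modes, and obtain the long-wavelength dynamic structure factor with a rigorous error bound. For shear-like and V-shaped drives the capillary spectrum $T/\Gamma q^2$ becomes $T/(\Gamma q^2+g|q_x|)$, with $g>0$ given explicitly. A similar law holds for step-like and uniform drives. A drive of arbitrarily small strength $\gamma$ therefore gives the three-dimensional interface a finite width without any walls, $w^2=(T/2\pi\Gamma)\ln(1/\gamma)+O(1)$. For shear-like and V-shaped drives, correlations decay as $|x|^{-1/2}$ along the drive and as $|y|^{-1}$ in the vorticity direction. The V-shaped drive suppresses fluctuations more strongly than the shear-like one. Within this family of drives, capillary waves travel precisely when the current has an odd component. The results concern the Gaussian continuum theory and are not theorems about the nearest-neighbour lattice model.

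## I. Introduction

Whether an interface is rough depends on the dimensionality $d$ of space. Capillary wave theory [1] assigns to an equilibrium interface of tension $\Gamma$ the height structure factor $S(q)=T/\Gamma q^2$, with $k_B=1$. The squared width of a free interface of lateral size $L$ then grows as $L$ in $d=2$ and as $\ln L$ in $d=3$. Walls or gravity are needed to keep it finite.

A force parallel to the interface changes this picture. In the uniformly driven lattice gas [2], simulations in $d=2$ show a strong loss of roughness [3], with $S\sim q^{-0.67}$ [4]. Shear reduces the width of colloidal interfaces [5], and a shear-like force acts on an Ising interface between walls as additional confinement [6,7].

Smith, Vasilyev, Maciołek and Schmidt [8] extended these simulations to slabs in $d=3$, and made four observations:

1. The drive again acts as confinement.
2. The structure factor is suppressed mostly along the drive, but real-space correlations are suppressed mostly along the vorticity direction.
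3. A V-shaped force is more effective than a shear-like one.
4. Capillary waves travel when the current has a part that is odd in $z$, as conjectured in Ref. [7].

Analytical work has covered parts of this problem. For uniform drive, Leung [9] and Hernández-Machado and Jasnow [10] studied the relaxation of interfacial modes. The closest precursor of our work is that of Yeung, Mozos, Hernández-Machado and Jasnow [11]. They showed by matched asymptotics that a uniform tangential field modifies the Gibbs–Thomson relation and stabilises the noiseless interface. That mechanism is also the one at work below. Zia and Leung [12] obtained $S\sim1/q$ for a *randomly* driven system, which is described by anisotropic noise. For a steady drive, the departure from capillary behaviour has remained incompletely understood [13].

Other theories treat advection by a flow. Bray, Cavagna and Travasso [14] and Thiébaud and Bickel [15] derived nonlinear height equations under shear. Dean, Gersberg and Holdsworth [13] found an enhanced tension, but still a $q^{-2}$ spectrum, in a driven two-field model. References [13,14] assume a rigidly displaced profile. Sarfati, Tailleur and van Wijland [16] have shown that this assumption is uncontrolled out of equilibrium, and have developed a systematic low-noise method for equilibrium and active models.

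Here we solve the low-noise problem at long wavelengths for the drives considered in Ref. [8], with no assumption on the fluctuating profile. We obtain counterparts of observations 1–4, and a stronger conclusion than effective confinement: the drive alone removes the roughness. To our knowledge the spectrum and the width law derived here are new.

Section II defines the model. Section III states the result, discusses structure and transport, and gives the proof. Section IV describes the limits of the calculation.

## II. Model

We use the coarse-grained description of a driven lattice gas [17],

$$
\partial_t\phi=\nabla\cdot\Big[M(\phi)\big(\nabla\mu-F(z)\hat{\mathbf x}\big)+\sqrt{2TM(\phi)}\,\boldsymbol\eta\Big],\qquad \mu=-\nabla^2\phi+W'(\phi), \tag{1}
$$

in all of space, with $\boldsymbol\eta$ a unit white noise. The potential $W$ is smooth and even, with $W(\pm1)=0$, $W>0$ on $(-1,1)$ and $W''(\pm1)=\alpha^2>0$. The mobility $M$ is smooth, even, positive and concave on $[-1,1]$, with $M'(1)<0$. An example is the exclusion form $M_0(1-\rho\phi^2)$ with $0<\rho<1$. We write

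$$M_b=M(1),\qquad m_b=|M'(1)|,\qquad D=\alpha^2M_b .$$

The force has an odd and an even part,

$$
F(z)=(\gamma_o\,\mathrm{sgn}\,z+\gamma_e)|z|^n,\qquad n=0\text{ or }1. \tag{2}
$$

For $n=1$ this includes the shear-like ($\gamma_e=0$), V-shaped ($\gamma_o=0$) and asymmetric V-shaped drives. For $n=0$ it includes the step-like and uniform drives. We put $\gamma_\pm=\gamma_o\pm\gamma_e$ and $\gamma=|\gamma_o|+|\gamma_e|$.

Without noise, Eq. (1) has the stationary solution $\phi_0(z)$, the odd increasing kink with $\phi_0''=W'(\phi_0)$. Its tension is $\Gamma=\int\phi_0'^2\,dz$. From now on $M$ means $M(\phi_0(z))$. To leading order in $\sqrt T$, the deviation $\psi=\phi-\phi_0$ at lateral wave vector $\mathbf q=(q_x,q_y)$ obeys

$$
\partial_t\psi=-(AH+iq_xu)\psi+\text{noise}, \tag{3}
$$

$$
A=-\partial_zM\partial_z+q^2M,\qquad H=-\partial_z^2+W''(\phi_0)+q^2,\qquad u=M'(\phi_0)F .
$$

The noise is white in time, with covariance $2TA$. Equation (3) is the model analysed in this paper. Note that $u=-\gamma_\pm m(z)$ for $\pm z>0$, where $m(z)=|z|^n|M'(\phi_0)|$ is even and nondecreasing in $|z|$.

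As in Ref. [16], the height is the projection on the translation mode, $h=-\Gamma^{-1}\int\phi_0'\psi\,dz$. Its stationary correlations are defined by

$$\langle h_{\mathbf q}(t)h_{\mathbf q'}(0)^*\rangle=(2\pi)^2\delta(\mathbf q-\mathbf q')S(\mathbf q,t),\qquad S(\mathbf q)=S(\mathbf q,0).$$

The answer involves three integrals over the equilibrium profile:

$$
\nu=\int_0^\infty m\phi_0'\,dz,\qquad K_e=\int_0^\infty\frac{P}{M}\,dz,\qquad K_o=\int_0^\infty\frac{\phi_0Q}{M}\,dz, \tag{4}
$$

where $P(z)=\int_z^\infty m\phi_0'$ and $Q=P-\nu(1-\phi_0)$. The function $Q$ vanishes at $0$ and at $\infty$, and $Q'=(\nu-m)\phi_0'$ changes sign once, from positive to negative. Hence $0<Q<P$ for $z>0$, and

$$
0<K_o<K_e. \tag{5}
$$

We define

$$
v=\tfrac12\int u\phi_0'\,dz=-\gamma_o\nu,\qquad \beta_\pm=\gamma_oK_o\pm\gamma_eK_e. \tag{6}
$$

Far from the interface $u-v\simeq-U_\pm|z|^n$, where $U_\pm=\gamma_\pm m_b$ for $n=1$ and $U_\pm=\gamma_\pm m_b+v$ for $n=0$. We assume $U_+U_-\neq0$. This holds for all the drives named above, provided that neither arm of the asymmetric V is flat; for the step-like drive it follows from $\nu<m_b$.

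Finally, let $\zeta_\pm(z)$, $z\ge0$, be the decaying solution of the bulk advection–diffusion problem

$$
\zeta_\pm''=(q^2-iq_xU_\pm z^n/D)\,\zeta_\pm,\qquad\zeta_\pm(0)=1, \tag{7}
$$

and let $k_\pm=-\zeta_\pm'(0)$. With principal branches,

$$
k_\pm=(q^2-iq_xU_\pm/D)^{1/2}\quad(n=0),\qquad
k_\pm=-\Theta_\pm\frac{\mathrm{Ai}'(q^2/\Theta_\pm^2)}{\mathrm{Ai}(q^2/\Theta_\pm^2)}\quad(n=1),
$$

where $\Theta_\pm=(-iq_xU_\pm/D)^{1/3}$. For $q_x=0$ we have $k_\pm=q$.

## III. Results

Put $\epsilon=\gamma|q_x|$ and $\kappa=q+\epsilon^{1/(n+2)}$, and define

$$
\Omega=\frac{M_b}{4}\sum_\pm(\Gamma q^2+2iq_x\beta_\pm)k_\pm,\qquad
\mathcal D=-2q_x\frac{\sum_\pm\beta_\pm\,\mathrm{Im}\,k_\pm}{\sum_\pm\mathrm{Re}\,k_\pm}. \tag{8}
$$

Constants $C,c>0$, and those implied by $O(\cdot)$, depend only on $W$, $M$, $n$ and the ratio $\gamma_o:\gamma_e$ unless stated otherwise. The notation $f\asymp f'$ means $cf'\le f\le Cf'$.

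**Theorem.** *There are $q_0,\gamma_0>0$ such that, for $0<\gamma\le\gamma_0$, every height mode with $\mathbf q\ne0$ reaches a stationary state from the flat initial condition. Moreover:*

*(a) For $q\le q_0$, uniformly in $t\geq0$ and in $\gamma$,*

$$
S(\mathbf q,t)=\frac{T}{\Gamma q^2+\mathcal D}\Big[e^{-(iq_xv+\Omega)t}+O(\kappa^{1/4})\Big]. \tag{9}
$$

*(b) For $q\le q_0$, we have $|\mathcal D|\le C\epsilon$ and $\Gamma q^2+\mathcal D\asymp q^2+\gamma|q_x|$. If $n=1$, then $\mathcal D=g|q_x|+O(\epsilon^{1/3}q^2)$, where*

$$
g=\frac2{\sqrt3}\,\frac{\beta_+t_++\beta_-t_-}{|t_+|+|t_-|}>0 \tag{10}
$$

*and $t_\pm$ is the real cube root of $\gamma_\pm$.*

*(c) For $q\ge q_0$, $S(\mathbf q)=(T/\Gamma q^2)[1+O(\gamma)]$. The same holds as $\gamma\to0$ at any fixed $\mathbf q\neq0$, with a constant depending on $q$.*

Equation (8) has a simple physical reading. A ripple modulates the lateral current. Part of the modulation translates the ripple at speed $v$. The rest must diffuse across the interfacial region, which shifts the chemical potentials on the two sides to $-(\Gamma q^2/2+iq_x\beta_\pm)h$. This is a modified Gibbs–Thomson relation of the kind found in Ref. [11]. The extra term is out of phase with $h$, but bulk advection gives the diffusive flux a phase $\arg k_\pm$ that turns it into a restoring force. The theorem shows that the effective noise does not grow enough to compensate.

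### A. Structure

#### 1. Structure factor

For $n=1$ the theorem gives, as $q\to0$,

$$
S(\mathbf q)\simeq\frac{T}{\Gamma q^2+g|q_x|},\qquad g_{\rm shear}=\frac{2\gamma K_o}{\sqrt3},\qquad g_{\rm V}=\frac{2\gamma K_e}{\sqrt3}. \tag{11}
$$

Along the drive, the $q^{-2}$ singularity is weakened to $|q_x|^{-1}$. Along the vorticity direction $u$ drops out of Eq. (3), and the equilibrium spectrum is unchanged, as in Refs. [9,15].

By Eq. (5), $g_{\rm V}>g_{\rm shear}$ for every admissible potential and mobility, which agrees with observation 3. For example, take $W=(1-\phi^2)^2/2$ and $M=M_0(1-\rho\phi^2)$. Then $Q=M_0\rho\,z\,\mathrm{sech}^2z$ and $P=Q+M_0\rho(1-\tanh z)$. As $\rho\to0$, $K_o\simeq\rho/2$ and $K_e\simeq2\rho\ln2$.

For $n=0$, Eq. (8) gives

$$
\mathcal D=2\gamma K|q_x|\tan\Big[\tfrac12\arctan\frac{U|q_x|}{Dq^2}\Big].
$$

Here $(K,U)=(K_o,\gamma(m_b-\nu))$ for the step-like drive and $(K,U)=(K_e,\gamma m_b)$ for the uniform drive. Again $S\propto|q_x|^{-1}$ along the drive, and the even drive is the more effective.

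#### 2. Interfacial width

Let $w^2=\int_{q<q_{\max}}S(\mathbf q)\,d^2q/(2\pi)^2$, with a fixed microscopic cutoff $q_{\max}$. In equilibrium this integral diverges at small $q$. With the drive it converges, because

$$
\int_{q<q_{\max}}\frac{d^2q}{(2\pi)^2}\frac{T}{\Gamma q^2+g|q_x|}
=\frac{T}{4\pi^2\Gamma}\int_0^{2\pi}\ln\Big(1+\frac{\Gamma q_{\max}}{g|\cos\vartheta|}\Big)d\vartheta. \tag{12}
$$

For any of our drives, $S$ differs from $T/(\Gamma q^2+\gamma|q_x|)$ by at most $CT[q^{1/12-2}+\epsilon/(q^2+\epsilon)^2]$ when $q\le q_0$. Both terms have integrals bounded independently of $\gamma$. Together with (c), this gives

$$
w^2=\frac{T}{2\pi\Gamma}\ln\frac1\gamma+O(1). \tag{13}
$$

**Every sufficiently weak nonzero drive in this family thus gives the free three-dimensional interface a finite width.**

For $n=1$ the additive constant can also be found. The difference between $S$ and the form (11) is bounded by $CTq^{1/12-2}$, and by (c) it tends to zero pointwise as $\gamma\to0$. Dominated convergence gives

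$$
w^2=\frac{T}{2\pi\Gamma}\ln\frac{2\Gamma q_{\max}}{g}+o(1). \tag{14}
$$

This is the width of an equilibrium interface confined so as to have correlation length $\xi_\parallel=2\Gamma/g$, which makes observation 1 quantitative.

The case $d=2$ is obtained by setting $q_y=0$. Summing over the nonzero modes of a periodic system gives $w^2=(T/\pi g)\ln L+O(1)$ for $n=1$, in place of $w^2\propto L$.

#### 3. Height-height correlation functions

Let $n=1$, and let $\mathcal C(x,y)$ be the Fourier transform of $S$ with the same cutoff. As $\sigma\to\infty$,

$$\sigma^{-2}S(q_x/\sigma^2,q_y/\sigma)\to \frac{T}{\Gamma q_y^2+g|q_x|}.$$

By (b), the left side is bounded by a multiple of this locally integrable limit. Therefore $\sigma\,\mathcal C(\sigma^2x,\sigma y)$ converges, as a distribution, to

$$
\mathcal C_\infty(x,y)=\frac{T}{\pi\sqrt{\Gamma g}}\int_0^\infty\cos(x\tau^2)\,e^{-|y|\tau\sqrt{g/\Gamma}}\,d\tau .
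$$

On the axes,

$$
\mathcal C_\infty(x,0)=\frac{T}{\sqrt{8\pi\Gamma g|x|}},\qquad\mathcal C_\infty(0,y)=\frac{T}{\pi g|y|}. \tag{15}
$$

The two anisotropies in observation 2 therefore have a single origin. Suppressing modes with $q_x\neq0$ leaves ridges elongated along the drive, and correlations decay faster across these ridges than along them.

### B. Capillary wave transport

#### 1. Order parameter current and wave velocity

The stationary current is $j^x(z)=M(\phi_0)F(z)$, and it has an odd component exactly when $\gamma_o\ne0$. By Eq. (9), long waves then move at velocity

$$
v=-\gamma_o\int_0^\infty(M-M_b)\,dz\quad(n=1),\qquad v=-\gamma_o\big(M|_{z=0}-M_b\big)\quad(n=0).
$$

If $\gamma_o=0$, then $v=0$, $\beta_-=-\beta_+$ and $k_-=k_+^*$. In this case $\Omega$ is real and the mode decays without moving.

The criterion of Refs. [7,8] therefore holds for the family (2) in the Gaussian theory. The velocity is linear in the drive and negative for $\gamma_o>0$, as in Ref. [8].

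#### 2. Dispersion relation

Take $n=1$, $q_y=0$, $q_x\to0^+$ and a positive drive amplitude. With $a=-\mathrm{Ai}'(0)/\mathrm{Ai}(0)\approx0.729$ and $B=aM_b(m_b/D)^{1/3}$, Eq. (8) becomes

$$
\Omega_{\rm shear}\simeq BK_o\,e^{i\pi/3}(\gamma q_x)^{4/3},\qquad\Omega_{\rm V}\simeq\tfrac12BK_e\,(\gamma q_x)^{4/3}. \tag{16}
$$

Relaxation is much faster than the equilibrium $q^3$ law. Nevertheless, under shear-like drive a long wave travels many wavelengths before it decays. The correction to the frequency is nonanalytic, so no differential equation of finite order in $x$ reproduces it.

For $n=0$ the exponent is $3/2$. The noiseless relaxation under uniform drive is the problem treated in Ref. [11], and we claim no priority for it.

### C. Proof of the theorem

We use the bilinear pairing $(f,f')=\int ff'\,dz$, the $L^2$ norm $\|f\|$, and the norm $\|f\|_A^2=\int M(|\partial_zf|^2+q^2|f|^2)\,dz$. Put $\varrho=\phi_0'/2$. Then $\int\varrho=1$, $\|\varrho\|^2=\Gamma/4$ and $H\varrho=q^2\varrho$.

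#### 1. Bulk solutions and part (b)

We first show that

$$
|\zeta_\pm|\le Ce^{-c\kappa z},\qquad|\zeta_\pm'|\le C\kappa e^{-c\kappa z},\qquad\mathrm{Re}\,k_\pm\asymp|k_\pm|\asymp\kappa. \tag{17}
$$

For $n=0$, or for $q_x=0$, this is immediate. For $n=1$, $\zeta_\pm$ is proportional to $\mathrm{Ai}(Y)$ with $Y=\Theta_\pm z+q^2/\Theta_\pm^2$. This argument lies in the sector $|\arg Y|\le\pi/3$, where Ai has no zeros.

For large $|Y|$, the standard asymptotics give $-\zeta_\pm'/\zeta_\pm\simeq(q^2+\Theta_\pm^3z)^{1/2}$, whose real part is at least $c\kappa$. Bounded $Y$ requires $|\Theta_\pm|\asymp\kappa$ and $z\le C/\kappa$, and there $|\zeta_\pm'/\zeta_\pm|\le C\kappa$. This proves the upper bounds.

Multiplying Eq. (7) by $\bar\zeta_\pm$ gives $\mathrm{Re}\,k_\pm=\int(|\zeta_\pm'|^2+q^2|\zeta_\pm|^2)$. This is at least $c\kappa$, because $|\zeta_\pm|$ falls from $1$ to $1/2$ within a distance $C/\kappa$. Thus (17) holds, and it implies $|\mathcal D|\le C\epsilon$.

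For the sign of $\mathcal D$, let $f$ be odd and strictly increasing, and put $f_\pm=f(U_\pm)$. Then

$$
\sum_\pm\beta_\pm f_\pm=\gamma_oK_o(f_++f_-)+\gamma_eK_e(f_+-f_-)>0. \tag{18}
$$

Indeed, $f_++f_-$ has the sign of $U_++U_-$, which is that of $\gamma_o$. Likewise $f_+-f_-$ has the sign of $\gamma_e$.

For $n=0$, take $f(U)=\mathrm{Im}(q^2+i|q_x|U/D)^{1/2}$. It follows that $\mathcal D/\epsilon$ is a positive continuous function of $q^2/\epsilon\in[0,\infty)$. Considering $q^2\le\epsilon$ and $q^2\ge\epsilon$ separately gives (b).

For $n=1$, take $f$ to be the cube root, so that $g>0$ and $g\asymp\gamma$. Replacing $k_\pm$ by $a\Theta_\pm$ in $\mathcal D$ gives exactly $g|q_x|$. Also $|k_\pm-a\Theta_\pm|\le Cq^2\epsilon^{-1/3}$, by smoothness when $q\le|\Theta_\pm|$ and by (17) otherwise. The error in $\mathcal D$ is therefore $O(\epsilon^{1/3}q^2)$, which proves (b) for small $q_0$.

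In both cases,

$$
\mathrm{Re}\,\Omega=\frac{M_b}4(\Gamma q^2+\mathcal D)\sum_\pm\mathrm{Re}\,k_\pm\asymp(q^2+\epsilon)\kappa,\qquad|\Omega|\le C\kappa^3. \tag{19}
$$

#### 2. Reduction to a pinned interface

Let $\ell_t$ solve the transposed equation $\partial_t\ell=-(HA+iq_xu)\ell$ with $\ell_0=\varrho$. This problem is well posed and its solutions grow at most exponentially. For unbounded $u$ this follows by factoring out $e^{-iq_xut}$, since $u'$ and $u''$ are bounded. Solving Eq. (3) gives

$$
S(\mathbf q,t)=\frac{8T}{\Gamma^2}\int_0^\infty(\bar\ell_{t'},A\ell_{t'+t})\,dt'. \tag{20}
$$

The stationary height exists if $\int_0^\infty\|\ell_t\|_A^2\,dt<\infty$.

Let $\mathcal P$ be the orthogonal projector on $\varrho$, and put $G=(H+\mathcal P)^{-1}$. At $q=0$, the positive function $\varrho$ is the simple ground state of $H$, and the continuous spectrum begins at $\alpha^2$. Hence $G$ is bounded uniformly in $q$.

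Put $G_b=(-\partial_z^2+\alpha^2+q^2)^{-1}$ and $V=W''(\phi_0)-\alpha^2+\mathcal P$. The operator $V$ is exponentially localised, and $G=G_b-G_bVG_b+G_bVGVG_b$. The kernels therefore satisfy

$$
|G(z,z')-G_b(z,z')|\le Ce^{-c|z|-c|z'|},\qquad|G(z,z')|\le Ce^{-c|z-z'|}. \tag{21}
$$

Since $G$ is real and symmetric,

$$
\mathrm{Re}(\bar f,G\,iq_xuf)=-\frac{q_x}2\iint G(z,z')\,[u(z')-u(z)]\,\mathrm{Im}\big[\bar f(z)\big(f(z')-f(z)\big)\big]\,dz\,dz'.
$$

Using $|u'|\le C\gamma$ and $\|f(\cdot+\delta)-f\|\le|\delta|\,\|\partial_zf\|$, we obtain

$$
|\mathrm{Re}(\bar f,G\,iq_xuf)|\le C\epsilon\|f\|\,\|f\|_A\le C\gamma\|f\|_A^2. \tag{22}
$$

For unbounded $u$, such pairings are justified by inserting a smooth cutoff at $|z|\sim L$ and letting $L\to\infty$. The extra terms vanish because $u$ times the derivative of the cutoff stays bounded.

If $q$ is bounded away from zero, the same estimates hold with $H^{-1}$ in place of $G$. Then

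$$\frac{d}{dt}(\bar\ell,H^{-1}\ell)=-2[1+O(\gamma)]\,\|\ell\|_A^2 ,$$

and $\ell_t$ decays exponentially for small $\gamma$. Since $(\varrho,H^{-1}\varrho)=\Gamma/4q^2$, integration over time proves (c). We choose $q_0$ below independently of small $\gamma$, and then reduce $\gamma_0$ so that (c) applies.

For $q\le q_0$, let $b_t$ solve the *pinned* equation $\partial_tb=-[(H+\mathcal P)A+iq_xu]b$ with $b_0=\varrho$. For small $\gamma$, Eq. (22) gives $\frac d{dt}(\bar b,Gb)\le-\|b\|_A^2$. Thus $b_t$ decays exponentially, and

$$
\int_0^\infty\|b_t\|_A^2\,dt\le\Gamma/4. \tag{23}
$$

From now on $b=b(s,z)$ denotes the Laplace transform of $b_t$. For $\mathrm{Re}\,s\ge0$ it satisfies

$$
Ab+G(pb)=\frac{\varrho}{1+q^2},\qquad p=s+iq_xu. \tag{24}
$$

We introduce

$$
\lambda=s+iq_xv,\qquad Z=(\varrho,b),\qquad N=\|b\|_A,
$$

$$
R(z)=\int_{-\infty}^z(u-v)\phi_0'\,dz'=\gamma_o\,\mathrm{sgn}(z)\,Q(|z|)+\gamma_eP(|z|).
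$$

The true and pinned equations differ by the rank-one operator $\mathcal PA$. Duhamel's formula therefore gives $\hat\ell=b/\Delta$ for large $\mathrm{Re}\,s$, with $\Delta=1-(4/\Gamma)(A\varrho,b)$. Pairing Eq. (24) with $\varrho$ gives

$$
\Pi\equiv\frac\Gamma4(1+q^2)\Delta=\frac{\Gamma q^2}4+\lambda Z-\frac{iq_x}2\int R\,\partial_zb\,dz. \tag{25}
$$

We show below that, for each $\mathbf q$, $|\Pi|$ is bounded away from zero on $\mathrm{Re}\,s\ge0$. Then $b/\Delta$ belongs to the Hardy class of this half-plane. The Paley–Wiener and Plancherel theorems give $\int\|\ell_t\|_A^2dt<\infty$ and

$$
S(\mathbf q,t)=\frac{T(1+q^2)^2}{4\pi}\int_{-\infty}^\infty e^{i\omega t}\,\frac{N^2}{|\Pi|^2}\bigg|_{s=i\omega}d\omega. \tag{26}
$$

Pairing Eq. (24) with $\bar b$ and using (22) gives

$$
N^2\le2|Z|\quad(\mathrm{Re}\,s\ge0),\qquad N^2=\frac{\mathrm{Re}\,Z}{1+q^2}+O(\epsilon\|b\|N)\quad(\mathrm{Re}\,s=0). \tag{27}
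$$

Since $Z$ is a local average of $b$, the Cauchy–Schwarz inequality also gives

$$
|b(z)-Z|\le C(1+|z|)^{1/2}N. \tag{28}
$$

#### 3. Frequencies away from the wave

Let $|\lambda|\le\lambda_0$, where $\lambda_0$ is a small constant, and put $k=\kappa+|\lambda|^{1/2}$. Then $|p|\le Ck^2(1+k|z|)$. Pair Eq. (24) with $e^{-k|z|}$. Equations (21) and (28) give $c\le C(k^{1/2}N+k|Z|)$. Combining this with (27) and (28), we find

$$
|Z|\ge c/k,\qquad N\le Ck^{1/2}|Z|,\qquad|b(z)|\le C(1+k|z|)^{1/2}|Z|. \tag{29}
$$

Since $q^2$ and $\epsilon$ are at most $k^2$, Eq. (25) now gives $|\Pi/Z-\lambda|\le Ck^{5/2}$.

*Intermediate frequencies, $\kappa^{9/4}\le|\lambda|\le\lambda_0$.* Here $k\le2|\lambda|^{4/9}$, so $|\Pi/Z-\lambda|\le C|\lambda|^{10/9}$. For small $\lambda_0$ we obtain $|\Pi|\ge|\lambda Z|/2$, which is bounded away from zero. It also follows that $N^2/|\Pi|^2\le C|\lambda|^{-14/9}$. This range contributes $O(\kappa^{-5/4})$ to the integral in (26).

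*High frequencies, $|\lambda|\ge\lambda_0$.* We have $|\Delta-1|\le CN\le C|Z|^{1/2}$. Thus there is a constant $Z_0>0$ such that $|Z|\le Z_0$ implies $|\Delta|\ge1/2$. If instead $|Z|\ge Z_0$, then for small $q_0$

$$
|\Pi|\ge\lambda_0|Z|-\Gamma q^2/4-C\epsilon|Z|^{1/2}\ge\lambda_0Z_0/2 .
$$

In either case $|\Pi|\ge c$. By (23) and Plancherel's theorem, this range contributes $O(1)$.

#### 4. Frequencies near the wave

Let $|\lambda|\le\kappa^{9/4}$, so that $k\asymp\kappa$. For $\pm z>0$,

$$
p=-iq_xU_\pm|z|^n+O(\kappa^{9/4}+\kappa^2e^{-c|z|}). \tag{30}
$$

Let $\xi(z)$ be a function with $|\xi|\le C$ and $|\xi'|\le Ce^{-c|z|}$, and let $\xi_\pm$ be its limits at $\pm\infty$. We claim that

$$
\int M\xi'\,\partial_zb\,dz+M_bZ\sum_\pm\xi_\pm k_\pm=(\xi,\varrho)+O(\kappa^{5/4}|Z|). \tag{31}
$$

To prove this, pair Eq. (24) with the continuous test function

$$
\eta(z)=\xi(z)+\xi_\pm\big[\zeta_\pm(|z|)-1\big],\qquad\pm z>0 .
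$$

Write $b_\pm(z)=b(\pm z)$. We estimate the three terms using (17), (28) and (29).

*The diffusion term.* In $(\eta,Ab)$, replace $M$ by $M_b$ in the terms containing $\zeta_\pm'$, at a cost $O(\kappa N)$. Replace $q^2M\eta$ by $q^2M_b\xi_\pm\zeta_\pm$, at a cost $O(\kappa^2|Z|)$. Integrate by parts on each half-line, and use $b(0)=Z+O(N)$. The result is

$$
(\eta,Ab)=\int M\xi'\partial_zb+M_b\sum_\pm\xi_\pm\Big[k_\pm Z+\int_0^\infty(q^2\zeta_\pm-\zeta_\pm'')\,b_\pm\Big]+O(\kappa^{3/2}|Z|).
$$

*The advection term.* By (21) and the bound on $\eta'$,

$$G\eta=\alpha^{-2}\xi_\pm\zeta_\pm(|z|)+O(e^{-c|z|}+\kappa e^{-c\kappa|z|}).$$

With Eq. (30), this gives

$$
(G\eta,pb)=-\frac{iq_x}{\alpha^2}\sum_\pm\xi_\pm U_\pm\int_0^\infty z^n\zeta_\pm b_\pm+O(\kappa^{5/4}|Z|).
$$

*The source term.* It equals $(\xi,\varrho)+O(\kappa)$, and $\kappa\le C\kappa^2|Z|$.

The half-line integrals cancel by Eq. (7), which proves (31).

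We apply (31) twice. The choice $\xi=1$ gives

$$
1/Z=M_b(k_++k_-)+O(\kappa^{5/4}). \tag{32}
$$

In particular $|Z|\asymp\mathrm{Re}\,Z\asymp1/\kappa$. Next choose $\xi'=R/M$ with $(\xi,\varrho)=0$, which is $\gamma$ times an admissible function. Its limits are

$$\xi_\pm=\pm\int\frac{(1\pm\phi_0)R}{2M}\,dz=\beta_\pm ,$$

and so

$$
\int R\,\partial_zb\,dz=-M_bZ\sum_\pm\beta_\pm k_\pm+O(\gamma\kappa^{5/4}|Z|).
$$

Substituting both results in Eq. (25), and using (19), we obtain

$$
\Pi/Z=\lambda+\Omega+O(\kappa^{1/4}\,\mathrm{Re}\,\Omega). \tag{33}
$$

For $\mathrm{Re}\,s\ge0$ we have $|\lambda+\Omega|\ge\mathrm{Re}\,\Omega$. Hence $|\Pi|$ is bounded below in this last range also, and Eq. (26) is established.

#### 5. Noise strength and frequency integral

To evaluate $N^2$ from (27), we need the following bound for $|\lambda|\le\kappa^{9/4}$:

$$
\|b\|\le C\kappa^{-3/2}. \tag{34}
$$

If $q\ge\epsilon^{1/(n+2)}$, it follows from $\|b\|\le CN/q$ and $N^2\le C/\kappa$.

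Otherwise $\epsilon\asymp\kappa^{n+2}$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put

$$
\theta(z)=-\frac{\chi(\kappa|z|)}{q_xU_\pm|z|^n},\qquad\pm z>0 .
$$

Then $|\theta|\le C\kappa^{-2}$ and $|\theta'|\le C\kappa^{-1}$, and by (30), $\theta p=\chi\,[i+O(\kappa^{1/4})]$.

Pair Eq. (24) with $\theta\bar b$. The diffusion and source terms are bounded by $C(\kappa^{-3}+\kappa^{-3/2}\|b\|)$. For the remaining term we use

$$
|\theta(z)G(z,z')[p(z')-p(z)]|\le C\kappa e^{-c|z-z'|}.
$$

For $n=1$ this holds because $|p'|\le C\kappa^3$. For $n=0$ it holds because $p$ is constant up to exponentially small terms on each half of the support of $\theta$. Consequently

$$(\theta\bar b,G(pb))=(\theta p\bar b,Gb)+O(\kappa\|b\|^2).$$

By (21), $\|Gb-b/(\alpha^2+q^2)\|\le C(N+|Z|)\le C/\kappa$. Collecting these estimates,

$$
\int\chi|b|^2\,dz\le C\big(\kappa^{-3}+\kappa^{-3/2}\|b\|+\kappa^{1/4}\|b\|^2\big).
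$$

By (29), the region $\kappa|z|\le2$ contributes at most $C\kappa^{-3}$ to $\|b\|^2$. For small $\kappa$, Eq. (34) follows.

Thus $\epsilon\|b\|N=O(1)$, and (27) gives $N^2=[1+O(\kappa)]\,\mathrm{Re}\,Z$ for $s=i\omega$. Since $\mathrm{Re}\,Z=|Z|^2\,\mathrm{Re}(1/Z)$, Eqs. (32) and (33) yield

$$
\frac{N^2}{|\Pi|^2}=\frac{M_b\sum_\pm\mathrm{Re}\,k_\pm}{|i(\omega+q_xv)+\Omega|^2}\,\big[1+O(\kappa^{1/4})\big].
$$

Extending this Lorentzian to all $\omega$ changes the integral by $O(\kappa^{-5/4})$. This error and the contributions found in step 3 are all $O(\kappa^{3/4})$ relative to $1/(q^2+\epsilon)$. Finally, for $t\ge0$,

$$
\int_{-\infty}^\infty\frac{e^{i\omega t}\,d\omega}{|i(\omega+q_xv)+\Omega|^2}=\frac{\pi}{\mathrm{Re}\,\Omega}\,e^{-(iq_xv+\Omega)t}.
$$

Inserting this in (26) and using (19) gives Eq. (9). ∎

## IV. Conclusions and outlook

At Gaussian order, a steady lateral drive changes the long-wavelength singularity of the height spectrum. In three dimensions this is enough to make an unconfined interface smooth, however weak the drive. The same calculation gives the wave velocity and damping, orders the shear-like and V-shaped drives, and accounts for the opposite anisotropies in real and Fourier space reported in Ref. [8].

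The theorem concerns Eq. (3), so the low-noise limit is taken before the long-wavelength limit. Nonlinear terms of the kind studied in Ref. [14] may change the exponents on the largest scales. We have not treated walls, strong drive, or the lattice pinning responsible for the equilibrium roughening transition.

Three simulation findings are not reproduced:

- The exponent measured for uniform drive in $d=2$ is $0.67$ [4], whereas ours is $1$.
- Reference [8] finds some suppression of $S(0,q_y)$, which is absent at Gaussian order.
- Reference [8] finds that an even part of the drive reduces the peak speed by about 20%, whereas our limiting velocity is independent of $\gamma_e$.

Simulations at low noise, with the walls much further apart than the boundary-layer thickness $1/\mathrm{Re}\,k_\pm$, would allow direct tests of the term $g|q_x|$ in $1/S$, the power laws (15) and the damping law (16).
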